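# The sharp rate of convergence of kinetic Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Tardif proved that kinetic (velocity spherical) Brownian motion converges exponentially to equilibrium if the curvature tensor is bounded and a Poincaré inequality holds. On any complete manifold of finite volume, we give an exact variational formula for the rate, up to half the vertical spectral gap, and a semigroup bound with the optimal prefactor. Under a lower Ricci bound alone, we obtain explicit two-sided bounds on the rate. They coincide on round spheres and are asymptotically exact in the diffusive limit. We also prove a Lichnerowicz–Obata theorem for the rate and show that some curvature hypothesis is necessary.

## 1. Setting and known results

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ and finite volume. Let $\mu$ be the normalized Liouville measure on the unit tangent bundle $SM$. Functions on $M$ are regarded as functions on $SM$, and unmarked norms are $L^2(\mu)$ norms. Kinetic Brownian motion [ABT] has generator
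$$L=\kappa X-D,\qquad D=-\tfrac{\sigma^2}{2}\Delta^v,\qquad \sigma,\kappa>0,$$
where $X$ is the geodesic vector field and $\Delta^v$ is the Laplacian of the fibres. On spherical harmonics of degrees one and two, $D$ has the eigenvalues
$$\nu=\tfrac12(n-1)\sigma^2,\qquad \nu_2=n\sigma^2>2\nu .$$

Let $m(t)$ be the norm of $P_t=e^{tL}$ on the space $L^2_0(\mu)$ of mean-zero functions. The optimal rate of convergence is
$$\omega=-\lim_{t\to\infty}t^{-1}\log m(t).$$
By submultiplicativity, $m(t)\ge e^{-\omega t}$. Let $\lambda\ge0$ be the spectral gap of the Laplacian of $M$, and put
$$r=\min\{\omega,\nu/2\},\qquad \omega_0=\frac{\kappa^2\lambda}{n\nu}.$$
When $\kappa=\sigma\to\infty$, the position converges to a Brownian motion on $M$ whose spectral gap is $\omega_0=2\lambda/(n(n-1))$.

The best previous results that I know are the following.

* **Baudoin–Tardif** [BT] prove exponential convergence in $H^1$ and $L^2$ if the full curvature tensor is bounded and $SM$ satisfies a Poincaré inequality. Their rate tends to $0$ as $\kappa=\sigma\to\infty$. They conjectured that the optimal rate tends to $\omega_0$.
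* **Ren–Tao** [RT], following Kolb–Weich–Wolf [KWW], prove this conjecture for *closed* manifolds. For each $\beta<\omega_0$ and all large $\sigma=\kappa$ they obtain $m(t)\le C_\sigma e^{-\beta t}$. Neither the threshold for $\sigma$ nor $C_\sigma$ is explicit.
* **Grothaus–Stilgenbauer** [GS] and **Grothaus–Mertin** [GM] treat versions with a potential, on $\mathbb R^n$ and on manifolds. They use the method of [DMS], which rests on an elliptic estimate for the Hessian and does not give sharp constants.
* For Gaussian velocities, [CLW, EL, FLL] obtain rates of optimal order, up to constant factors, under lower Hessian or Ricci bounds.
* **Bouin–Frouvelle** [BF] improve the smoothing estimate of [BT] from $t^{-4}$ to $t^{-2}$ on $\mathbb R^n$ and on flat tori.

## 2. New results

Let $\mathcal C$ be the space of mean-zero functions in $\mathbb C1+C_c^\infty(SM)$. Let $\mathcal E\subset\mathcal C$ consist of those that are even in $v$. Let $\mathfrak h$ be the Cheeger constant: the infimum of $\operatorname{area}(\partial\Omega)/\operatorname{vol}(\Omega)$ over smooth relatively compact open sets $\Omega\subset M$ of at most half the total volume.

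**Theorem 1 (no curvature assumption).**

(a) For $0\le z\le r$ and $t\ge0$,
$$m(t)\le\min\Big\{\frac{\nu}{\nu-2z},\,1+\nu t\Big\}\,e^{-zt}.$$

(b) The number $r$ is the largest $z\in[0,\nu/2]$ such that
$$z\|e\|^2\le\langle De,e\rangle+\kappa^2\langle(D-z)^{-1}Xe,Xe\rangle\qquad\text{for all }e\in\mathcal E.$$
The inverse is taken on odd functions, where $D\ge\nu$. Whether $\omega>0$ does not depend on $\sigma$ or $\kappa$.

(c) We have $r(\nu-r)\le\kappa^2\lambda/n$ and $r\le6\kappa\mathfrak h/\sqrt n$.

For $a,c\ge0$ define
$$\Theta(a,c)=\max\Big\{z\in[0,\nu/2]:\ z(\nu-z)+\frac{cz}{\nu_2-z}\le a\Big\}.$$
Thus $\Theta(a,0)=\frac12\operatorname{Re}\big(\nu-\sqrt{\nu^2-4a}\big)$.

**Theorem 2 (main theorem).** Assume $\operatorname{Ric}\ge\rho$ for some $\rho\in\mathbb R$, and put $b=\frac{2}{n+2}\big(\frac{n-1}{n}\lambda-\rho\big)$. Then $b\ge0$ and, for all $\sigma,\kappa>0$,
$$\Theta(\kappa^2\lambda/n,\ \kappa^2b)\ \le\ r\ \le\ \Theta(\kappa^2\lambda/n,\ 0).\tag{1}$$
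In particular, $\omega>0$ if and only if $\lambda>0$. If $4\omega_0<\nu$, then
$$\frac{\omega_0}{1+\frac{2\kappa^2b}{3\nu^2}}\le\omega\le\frac{2\omega_0}{1+\sqrt{1-4\omega_0/\nu}},\qquad
e^{-\omega t}\le m(t)\le\frac{e^{-\omega t}}{\sqrt{1-4\omega_0/\nu}}.\tag{2}$$

For $\kappa=\sigma\to\infty$, (2) gives $\omega=\omega_0(1+O(\sigma^{-2}))$ and a prefactor $1+O(\sigma^{-2})$. The constants are explicit in $n,\lambda,\rho$. This proves the conjecture of [BT] on noncompact manifolds, under weaker hypotheses than those of [BT]. On closed manifolds it replaces the unspecified constants of [RT] by asymptotically optimal ones.

**Theorem 3 (sharpness and rigidity).**

(a) On a round sphere, $\omega=\Theta(\kappa^2\lambda/n,0)$ for all $\sigma,\kappa$. If $\omega<\nu/2$, then $e^{\omega t}m(t)\to\nu/(\nu-2\omega)$.

(b) If $M$ is closed, $\omega<\nu/2$ and $\omega=\Theta(\kappa^2\lambda/n,0)$, then $M$ is a round sphere.

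(c) If $\operatorname{Ric}\ge\rho>0$, then $\omega$ is at least the rate of the round $n$-sphere with $\operatorname{Ric}=\rho$. When that rate is below $\nu/2$, equality holds only for that sphere.

(d) Let $M$ be closed, and let $\rho_*$ be the minimum of $\int\operatorname{Ric}(\nabla f,\nabla f)/\int|\nabla f|^2$ over real eigenfunctions with eigenvalue $\lambda$. As $\kappa/\nu\to0$,
$$\frac{\omega}{\omega_0}=1+\frac{(4n-1)\lambda+n(n-1)\rho_*}{n^2(n+2)}\,\frac{\kappa^2}{\nu^2}+O\Big(\frac{\kappa^4}{\nu^4}\Big).$$

Write $\nabla^v$ for the vertical gradient and $\nabla^h$ for the part of the horizontal gradient orthogonal to $v$. The $H^1$ norm is that of the Sasaki metric.

**Theorem 4 (the same rate in $H^1$).** Assume the curvature tensor is bounded. There is $C$, depending only on $n,\sigma,\kappa$ and the curvature bound, such that
$$t^{1/2}\|\nabla^vP_tf\|+t^{3/2}\|\nabla^hP_tf\|+t^2\|XP_tf\|\le C\|f\|\qquad(0<t\le1),$$
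$$\|P_tf-\mu(f)\|_{H^1}\le C\,m\big((t-1)_+\big)\,\|f-\mu(f)\|_{H^1}\qquad(t\ge0).$$
The optimal rate of convergence in $H^1$ equals $\omega$.

**Theorem 5 (a curvature hypothesis is needed).** Let $n\ge2$, and let $\psi:[0,\infty)\to[0,\infty)$ tend to infinity, however slowly. There is a complete $n$-manifold of finite volume with $|\mathrm{Rm}|(x)\le C_n+\psi(d(x,x_0))$ such that $M$ and $SM$ satisfy Poincaré inequalities, but $\omega=0$ for all $\sigma,\kappa$.

For weak noise $\omega$ may exceed $\nu/2$, and I do not determine it in that case. Theorem 3(a) shows that the cap $\nu/2$ cannot be raised in general.

**Credit for the methods.** Hérau, Hitrik and Sjöstrand [HHS] used velocity reversal to show that small eigenvalues of kinetic operators are real. Reality of spectrum and Schur-complement variational principles are known for $J$-self-adjoint block operators [LLMT, LS], and Theorem 1(b) adapts these ideas. Schur complements appear in hypocoercivity in [BFLS]. The use of Bochner's formula follows [DMS, CLW, EL]. The Cheeger bound follows Ledoux's proof [Le] of Buser's inequality, and Theorem 4 uses Hérau's method [H]. The step from the asymptotic rate to the optimal bound at all times is the time-doubling inequality (5) below, which I have not found in the literature.

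## 3. Preliminaries

Dividing $L$ by $\kappa$ only rescales time, so **we take $\kappa=1$ in all proofs**.

The position moves at unit speed, so paths started in a compact set stay in a compact set for bounded times. The process is the projection of an SDE with smooth coefficients on the frame bundle. Smooth dependence on initial data and finite speed show that $P_t$ preserves $C_c^\infty(SM)$, and that $\partial_tP_tf=LP_tf$ there. Integrating this equation shows that $\mu$ is invariant.

Hence $P_t$ is a strongly continuous contraction semigroup on $L^1$ and on $L^2$. Write $P_t=e^{-tA}$ on the complex space $L_0^2(\mu)$. The subspace $\mathcal C$ is dense and invariant, so it is a core for $A$. On it, $A=D-X$ and $X$ is skew-symmetric.

Let $Ju(x,v)=u(x,-v)$. Since $JD=DJ$ and $JX=-XJ$, the operator $JA$ is symmetric on $\mathcal C$. So $s\mapsto\langle JP_sf,P_{2t-s}f\rangle$ is constant for $f\in\mathcal C$, which gives
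$$\langle JP_tf,P_tf\rangle=\langle JP_{2t}f,f\rangle.\tag{3}$$
Since $D\ge0$, and $D\ge\nu$ on odd functions,
$$2\operatorname{Re}\langle Au,u\rangle=2\langle Du,u\rangle\ge\nu\big(\|u\|^2-\langle Ju,u\rangle\big),\qquad u\in\mathcal C.\tag{4}$$

We use the Gearhart–Prüss theorem [EN, Theorem V.1.11]: a strongly continuous semigroup on a Hilbert space decays exponentially in norm if the resolvent of its generator exists and is uniformly bounded on the open right half-plane.

## 4. Proof of Theorem 1

### (a) Time doubling

Let $f\in\mathcal C$ with $\|f\|=1$, and put $N(t)=\|P_tf\|^2$. By (3) and (4), $N'(t)\le-\nu N(t)+\nu m(2t)$. Integrating and taking the supremum over $f$ gives
$$m(t)^2\le e^{-\nu t}+\nu\int_0^te^{-\nu(t-s)}m(2s)\,ds.\tag{5}$$

If $r=0$, the claim is just $m\le1$. Otherwise let $0\le z<r$, and put $\delta=\nu-2z\in(0,\nu]$ and $y(t)=e^{zt}m(t)$. Then $y(0)=1$, and $y$ is bounded because $z<\omega$. By (5),
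$$y(t)^2\le e^{-\delta t}+\nu\int_0^te^{-\delta(t-s)}y(2s)\,ds.$$
Put $C=\sup y\ge1$. Then
$$y(t)^2\le e^{-\delta t}+\frac{\nu C}{\delta}(1-e^{-\delta t})\le\frac{\nu C}{\delta}.$$
Hence $C^2\le \nu C/\delta$, that is, $C\le\nu/\delta$.

Next put $C'=\sup_t y(t)/(1+\nu t)\ge1$. Then
$$y(t)^2\le1+C'(\nu t+\nu^2t^2)\le C'(1+\nu t)^2,$$
so $C'^2\le C'$ and $C'=1$. This proves (a) for $z<r$. Letting $z\uparrow r$ gives the endpoint.

### (b) The variational formula

For $0\le z\le\nu/2$, let $K_z=(D-z)^{-1}$ on odd functions. Define a Hermitian form on $\mathcal E$ by
$$q_z(e,e')=\langle(D-z)e,e'\rangle+\langle K_zXe,Xe'\rangle,\qquad q_z(e)=q_z(e,e).$$
Put
$$\Lambda(z)=z+\inf_{e\in\mathcal E,\ \|e\|=1}q_z(e),\qquad\Phi(z)=(\nu-z)(\Lambda(z)-z).$$

For $d\ge\nu$, the function $1/(d-z)$ is increasing in $z$ and $(\nu-z)/(d-z)$ is nonincreasing. So $\Lambda$ is nondecreasing and $(\nu-z)\Lambda(z)$ is nonincreasing. These two facts force $\Lambda$ to be continuous. As $z(\nu-z)$ is strictly increasing on $[0,\nu/2]$, the function $\Phi$ is continuous and strictly decreasing there, with $\Phi(0)\ge0$.

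Let $z_*$ be the largest $z\in[0,\nu/2]$ with $\Phi(z)\ge0$. We must show that $r=z_*$.

Take $u\in\mathcal C$ with even part $e$ and odd part $o$. The even and odd parts of $y=(A-z)u$ are
$$y_+=(D-z)e-Xo,\qquad y_-=(D-z)o-Xe.$$
Hence $K_zXe=o-K_zy_-$. Substituting this gives, for all $e'\in\mathcal E$,
$$q_z(e,e')=\langle y_+,e'\rangle-\langle y_-,K_zXe'\rangle,\qquad q_z(e)=\langle Jy,u\rangle+\langle y_-,K_zy_-\rangle.\tag{6}$$

*Step 1: if $\omega<\nu/2$, then $\Phi(\omega)\le0$.*

The resolvent $(A-\zeta)^{-1}$ exists for $\operatorname{Re}\zeta<\omega$ and is bounded on each half-plane $\operatorname{Re}\zeta\le\omega-\varepsilon$. It is unbounded on $\operatorname{Re}\zeta<\omega$, since otherwise $e^{\omega t}P_t$ would decay exponentially by Gearhart–Prüss. So there are unit vectors $u_k\in\mathcal C$ and numbers $\zeta_k$ with
$$\operatorname{Re}\zeta_k\to\omega,\qquad (A-\zeta_k)u_k\to0.$$
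By (4), $\liminf\langle Ju_k,u_k\rangle\ge1-2\omega/\nu>0$. Since $\langle JAu_k,u_k\rangle$ is real, $(\operatorname{Im}\zeta_k)\langle Ju_k,u_k\rangle\to0$. Thus $\zeta_k\to\omega$ and $(A-\omega)u_k\to0$.

The even parts $e_k$ satisfy $\|e_k\|^2=\frac12(1+\langle Ju_k,u_k\rangle)\ge\frac12$ for large $k$. By (6), $q_\omega(e_k)\to0$. Hence $\Phi(\omega)\le0$.

*Step 2: if $\Phi(z)=0$, then $\omega\le z$.*

Suppose $z<\omega$, so that $A-z$ is invertible. Fix a unit vector $e'\in\mathcal E$ and put $u=(A-z)^{-1}e'$. Choose $u_k\in\mathcal C$ with $u_k\to u$ and $(A-z)u_k\to e'$. By (6), their even parts satisfy
$$q_z(e_k,e')\to1,\qquad q_z(e_k)\to\langle e',u\rangle.$$
The form $q_z$ is nonnegative, so Cauchy–Schwarz gives $1\le\|(A-z)^{-1}\|\,q_z(e')$. As $e'$ was arbitrary, this contradicts $\Phi(z)=0$.

Step 1 gives $r\ge z_*$. If $z_*<\nu/2$, then $\Phi(z_*)=0$ and Step 2 gives $r\le z_*$. If $z_*=\nu/2$, that inequality is trivial. Hence $r=z_*$.

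In particular, $\omega>0$ if and only if $\Lambda(0)>0$. Changing $\sigma$ and $\kappa$ multiplies the two nonnegative terms of $q_0$ by positive constants, which does not affect this condition.

### (c) Upper bounds

For $f\in C_c^\infty(M)$, the function $Xf=df(v)$ has degree one in $v$, and $\|Xf\|^2=\|\nabla f\|^2/n$. Testing (b) with $e=f-\mu(f)$ gives $r(\nu-r)\le\lambda/n$.

Since $P_t$ contracts $L^1$,
$$\|P_tf-f\|_{L^1}\le t\|Xf\|_{L^1}\le tn^{-1/2}\|\nabla f\|_{L^1}.$$
Let $\Omega$ be as in the definition of $\mathfrak h$, with $p=\mu(\Omega)\le\frac12$. Approximate $1_\Omega$ by smooth functions of the distance to $\partial\Omega$. In the limit,
$$\frac{tp}{\sqrt n}\,\frac{\operatorname{area}\partial\Omega}{\operatorname{vol}\Omega}\ge\|P_t1_\Omega-1_\Omega\|_{L^1}=2\big(p-\langle P_t1_\Omega,1_\Omega\rangle\big)\ge2p(1-p)(1-m(t)).$$
Hence $1-m(t)\le t\mathfrak h/\sqrt n$.

If $r>0$, part (a) with $z=r/2$ gives $m(t)\le2e^{-rt/2}$. Taking $t=(4\log2)/r$ yields $r\le(8\log2)\,\mathfrak h/\sqrt n\le6\mathfrak h/\sqrt n$. ∎

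## 5. Proof of Theorem 2

The inequality $b\ge0$ is trivial for $\rho\le0$. For $\rho>0$ the manifold is compact, and it is Lichnerowicz's bound $\lambda\ge n\rho/(n-1)$. The upper bound in (1) is Theorem 1(c). For the lower bound we may assume $\lambda>0$.

Let $S=-\Delta$ on $M$. By completeness, $S$ is essentially self-adjoint on $C_c^\infty(M)$ [St]. On mean-zero functions its spectrum lies in $[\lambda,\infty)$.

For $g\in C_c^\infty(M)$, write
$$X^2g=\nabla^2g(v,v)=-\tfrac1nSg+Bg.$$
Here $Bg$ is the traceless Hessian evaluated at $(v,v)$, a spherical harmonic of degree two. For a traceless symmetric tensor $T$, the spherical mean of $|T(v,v)|^2$ is $2|T|^2/(n(n+2))$. The integrated Bochner formula therefore gives
$$\|Bg\|^2=\frac{2}{n(n+2)}\Big(\frac{n-1}{n}\|Sg\|^2-\int\operatorname{Ric}(\nabla g,\nabla\bar g)\,d\mu\Big).\tag{7}$$

Since $\operatorname{Ric}\ge\rho$, the map $B$ extends continuously to $\operatorname{Dom}S$. On mean-zero functions on $M$, the bounded operator $E=n(BS^{-1})^*(BS^{-1})$ then satisfies
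$$0\le E\le b(S)S^{-1},\qquad b(s):=\frac2{n+2}\Big(\frac{n-1}ns-\rho\Big).\tag{8}$$

**Lemma.** Let $0\le z\le\nu/2$ and $T_z=(\nu-z)S^{-1}+(\nu_2-z)^{-1}E$. If $nz\|T_z\|\le1$, then $r\ge z$.

*Proof.* Write $e\in\mathcal E$ as $e=f+h$, where $f$ is the fibre average. Then $f$ has mean zero, and $h$ contains only harmonics of degree at least two. Hence
$$\langle(D-z)e,e\rangle\ge-z\|f\|^2+(\nu_2-z)\|h\|^2.$$
For $g\in C_c^\infty(M)$, positivity of $K_z$ applied to $Xe-(\nu-z)Xg$ gives
$$\begin{aligned}\langle K_zXe,Xe\rangle&\ge2\operatorname{Re}\langle Xe,Xg\rangle-(\nu-z)\|Xg\|^2\\&=\tfrac2n\operatorname{Re}\langle f,Sg\rangle-2\operatorname{Re}\langle h,Bg\rangle-\tfrac{\nu-z}n\|\nabla g\|^2.\end{aligned}$$
Add the two inequalities and complete the square in $h$:
$$q_z(e)\ge-z\|f\|^2+\frac2n\operatorname{Re}\langle f,Sg\rangle-\frac{\nu-z}n\|\nabla g\|^2-\frac{\|Bg\|^2}{\nu_2-z}.$$
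By density this holds for all $g\in\operatorname{Dom}S$. The choice $g=nzS^{-1}f$ gives
$$q_z(e)\ge z\big(\|f\|^2-nz\langle T_zf,f\rangle\big)\ge0.$$
Now apply Theorem 1(b). ∎

By (8) and the spectral theorem, the hypothesis of the Lemma holds if
$$\varphi_z(s):=\frac sn-z(\nu-z)-\frac{z\,b(s)}{\nu_2-z}\ \ge\ 0\qquad\text{for all }s\ge\lambda.$$
The function $\varphi_z$ is affine in $s$. Since $z/(\nu_2-z)\le\frac13$, its slope is
$$\frac1n\Big(1-\frac{2(n-1)}{n+2}\cdot\frac z{\nu_2-z}\Big)>0.$$
Therefore, for $z\in[0,\nu/2]$,
$$\varphi_z(\lambda)\ge0\ \Longrightarrow\ r\ge z.\tag{9}$$
This is the lower bound in (1). Since $\nu_2-z\ge3\nu/2$, it implies
$$r\ge\min\Big\{\frac\nu2,\ \frac{\omega_0}{1+2b/(3\nu^2)}\Big\}.$$

Finally, Theorem 1(c) gives $(\nu-2r)^2\ge\nu^2-4\nu\omega_0$. If $4\omega_0<\nu$, it follows that $\omega=r<\nu/2$ and
$$\frac{\nu}{\nu-2\omega}\le(1-4\omega_0/\nu)^{-1/2}.$$
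Together with (1) and Theorem 1(a), this proves (2). ∎

## 6. Proof of Theorem 3

We use Obata's theorem [O]: a closed connected manifold with a nonconstant solution of $\nabla^2f=-cf\,g_M$, $c>0$, is a round sphere. We also use its corollary that equality in Lichnerowicz's bound holds only for the round sphere.

**(a)** On a round sphere $b=0$, so (1) gives $r=\Theta(\lambda/n,0)$. Let $f$ be a real first eigenfunction with $\|f\|=1$, and put $\beta=\sqrt{\lambda/n}$. Then $X^2f=-\beta^2f$. So the plane with orthonormal basis $f,\ Xf/\beta$ is invariant, and $A$ acts on it by
$$\begin{pmatrix}0&\beta\\-\beta&\nu\end{pmatrix}.$$
The eigenvalues solve $\zeta(\nu-\zeta)=\beta^2$. Hence $\omega\le\Theta(\lambda/n,0)$, and equality follows.

Suppose $\omega<\nu/2$. On this plane $e^{\omega t}P_t$ converges to the spectral projection with right and left eigenvectors $(\beta,\omega)$ and $(\beta,-\omega)$. Its norm is
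$$\frac{\beta^2+\omega^2}{\beta^2-\omega^2}=\frac{\nu}{\nu-2\omega}.$$
Theorem 1(a) gives the matching upper bound.

**(b)** Let $f$ be a real first eigenfunction. The hypothesis gives $q_\omega(f)=0$, and $q_\omega\ge0$ by Theorem 1(b). By Cauchy–Schwarz,
$$0=q_\omega(f,Bf)=-\|Bf\|^2/(\nu-\omega).$$
So $\nabla^2f=-(\lambda/n)f\,g_M$, and Obata's theorem applies.

**(c)** Put $s_0=n\rho/(n-1)\le\lambda$. By (a), the rate of the comparison sphere is $z_0=\Theta(s_0/n,0)$. Since $b(s_0)=0$,
$$\varphi_{z_0}(\lambda)\ge\varphi_{z_0}(s_0)\ge0,$$
and (9) gives $\omega\ge z_0$.

If $M$ is not that sphere, then $\lambda>s_0$ and $\varphi_{z_0}(\lambda)>0$. If also $z_0<\nu/2$, then (9) applies to some $z>z_0$.

**(d)** Let $\nu\to\infty$. By (2), $\omega=r=\omega_0+O(\nu^{-3})$. Put
$$\varepsilon=\frac1{(\nu-\omega)(\nu_2-\omega)}=\frac{n-1}{2n\nu^2}+O(\nu^{-4}),\qquad b_*=\frac2{n+2}\Big(\frac{n-1}n\lambda-\rho_*\Big).$$
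We claim that
$$\omega=\frac{\lambda(1-\varepsilon b_*)}{n(\nu-\omega)}+O(\nu^{-5}).\tag{10}$$

By (7), the maximum of $\langle Ef,f\rangle$ over unit first eigenfunctions is $b_*/\lambda$. First-order perturbation theory for the isolated top eigenvalue of $S^{-1}$ gives
$$\|T_\omega\|=(\nu-\omega)\|S^{-1}+\varepsilon E\|=\frac{\nu-\omega}{\lambda}\big(1+\varepsilon b_*+O(\varepsilon^2)\big).$$
Moreover $n\omega\|T_\omega\|\ge1$, since otherwise the Lemma would apply to some $z>\omega$. This proves the lower bound in (10).

For the upper bound, take a unit eigenfunction $f$ attaining $\rho_*$, so that $\|Bf\|^2=\lambda b_*/n$. Then
$$0\le q_\omega(f+\varepsilon Bf)=-\omega+\frac{\lambda(1-\varepsilon b_*)}{n(\nu-\omega)}+\varepsilon^2\langle K_\omega XBf,XBf\rangle,$$
and the last term is $O(\nu^{-5})$. This proves (10).

Expanding (10) gives
$$\frac\omega{\omega_0}=1+\frac1{\nu^2}\Big(\frac\lambda n-\frac{(n-1)b_*}{2n}\Big)+O(\nu^{-4}),$$
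which is the stated formula. ∎

## 7. Proof of Theorem 4

By the semigroup property, the length of the initial time interval does not matter, so we may still take $\kappa=1$. The Sasaki metric is complete, so by density it suffices to treat $u=P_tf$ with $f$ real and in $\mathbb R1+C_c^\infty(SM)$. Put $\gamma=\sigma^2/2$.

Let $Y=\nabla^vu$, and let $W$ be the full horizontal gradient of $u$. Let $Q$ be the orthogonal projection onto $v^\perp$, and put $Z=QW=\nabla^hu$. Thus $W=Z+(Xu)v$. On each fibre these are maps into the fixed vector space $T_xM$. Vertical derivatives $\partial$ and $\Delta^v$ act on them componentwise, and $X$ acts by covariant differentiation. Write $RY=\mathrm{Rm}(Y,v)v$.

We use the commutator formulas and the Pestov identity [PSU, §2]:
$$[X,\nabla^v]=-\nabla^h,\qquad[X,\nabla^h]=R\nabla^v,$$
$$\|\nabla^vXu\|^2=\|XY\|^2-\langle RY,Y\rangle+(n-1)\|Xu\|^2.$$
The full horizontal gradient commutes with $\Delta^v$, because parallel transport is an isometry between fibres. Hence
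$$\partial_tY=XY+Z+\gamma\nabla^v\Delta^vu,\qquad\partial_tW=XW-RY+\gamma\Delta^vW.$$

For an orthonormal basis $(e_i)$ of $v^\perp$,
$$\partial_iZ=Q\partial_iW-(W\cdot v)e_i-(Z\cdot e_i)v,\qquad\partial_iY=Q\partial_iY-(Y\cdot e_i)v.$$
Bochner's formula on the fibres gives $\|Q\partial Y\|\le\|\Delta^vu\|$. Integrating by parts, we obtain
$$\begin{aligned}
\tfrac d{dt}\|u\|^2&=-2\gamma\|Y\|^2,\\
\tfrac d{dt}\|Y\|^2&=2\langle Y,Z\rangle-2\gamma\|\Delta^vu\|^2,\\
\tfrac d{dt}\|W\|^2&=-2\langle RY,Z\rangle-2\gamma\|\partial W\|^2,\\
\tfrac d{dt}\langle Y,Z\rangle&=\|Z\|^2-\langle RY,Y\rangle-\gamma\langle\Delta^vu,\operatorname{div}^vZ\rangle-\gamma\langle\partial Y,\partial W\rangle\\
&\ge\|Z\|^2-C\big(\|Y\|^2+\|\Delta^vu\|(\|Q\partial W\|+\|W\|)+\|Y\|\|\partial W\|\big),\\
\tfrac d{dt}\|Z\|^2&=-2\langle RY,Z\rangle-2\gamma\langle\partial Z,\partial W\rangle\\
&\le-\gamma\|Q\partial W\|^2+C\big(\|W\|^2+\|Z\|\|\partial W\|+\|Y\|\|Z\|\big).
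\end{aligned}$$
The first three identities show that $P_t$ is bounded on $H^1$, uniformly for $t\le1$.

Differentiating $Xu=W\cdot v$ gives $\nabla^vXu=Z+V$, where $V=\sum_i(\partial_iW\cdot v)e_i$. The first commutator formula then gives $XY=V$. So the Pestov identity reads
$$(n-1)\|Xu\|^2=\|Z\|^2+2\langle Z,V\rangle+\langle RY,Y\rangle,$$
and therefore
$$\|W\|^2\le C\big(\|Z\|^2+\|Z\|\|\partial W\|+\|Y\|^2\big).\tag{11}$$

For $0<t\le1$ and $0<\delta<1$, define
$$F=\|u\|^2+\delta^4t\|Y\|^2-\delta^6t^2\langle Y,Z\rangle+\delta^7\big(t^3\|Z\|^2+t^4\|W\|^2\big).$$
In this section only, write
$$y=\|Y\|,\quad p=t^{1/2}\|\Delta^vu\|,\quad\zeta=t\|Z\|,\quad q=t^{3/2}\|Q\partial W\|,\quad w=t^{3/2}\|W\|,\quad s=t^2\|\partial W\|,$$
and put $G=y^2+\delta^4p^2+\delta^6\zeta^2+\delta^7(q^2+s^2)$. The estimates above give, with $C$ independent of $\delta$,
$$F'\le-\min(1,\gamma)\,G+C\big[\delta^4(y^2+y\zeta)+\delta^6(pq+pw+ys)+\delta^7(\zeta^2+w^2+\zeta s)\big].$$

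By the definition of $G$,
$$y\le\sqrt G,\qquad p\le\delta^{-2}\sqrt G,\qquad\zeta\le\delta^{-3}\sqrt G,\qquad q,s\le\delta^{-7/2}\sqrt G.$$
By (11), $w^2\le C(\zeta^2+\zeta s+y^2)\le C\delta^{-13/2}G$. So every term in the square bracket is at most $C\delta^{1/2}G$. For small fixed $\delta$ we get $F'\le0$, and hence $F\le\|f\|^2$.

The mixed term of $F$ is bounded in absolute value by $\frac12\delta^{1/2}(\delta^4t\|Y\|^2+\delta^7t^3\|Z\|^2)$. The smoothing estimate follows.

For $t\ge1$ and mean-zero $f$ we now have
$$\|P_tf\|_{H^1}\le C\|P_{t-1}f\|\le C\,m(t-1)\|f\|.$$
With the $H^1$ bound for $t\le1$, this proves the second estimate. Conversely, $P_1$ maps $L^2$ boundedly into $H^1$, so any rate of decay in $H^1$ is also a rate of decay in $L^2$. ∎

## 8. Proof of Theorem 5

The idea is that very short, narrow necks obstruct a process of finite speed but barely affect Brownian motion. Such necks are the classical way to make the Cheeger constant small while keeping a spectral gap; compare [Bu].

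For $k\ge2$, choose a smooth function $\chi_k:\mathbb R\to[1/k,1]$ with $\chi_k(0)=\chi_k(1)=1/k$, equal to $1$ outside a subset of $[-1,2]$ of measure at most $k^{-3}$. Take numbers $s_k\ge2$ with $s_{k+1}\ge s_k+4$, to be fixed below. Put
$$\chi(s)=\prod_k\chi_k(s-s_k),\qquad w(s)=e^{-\sqrt{1+s^2}}\chi(s).$$
Let $M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)^{n-1}$ with the metric $ds^2+w(s)^{2/(n-1)}d\theta^2$. It is complete, and its volume $w\,ds\,d\theta$ is finite.

*Curvature.* The curvature of this warped product is bounded in terms of $(\log w)'$ and $(\log w)''$. So $|\mathrm{Rm}|\le C_n$ outside the blocks $s_k-1\le s\le s_k+2$. On the $k$th block, $|\mathrm{Rm}|\le C_{n,k}$ with $C_{n,k}$ independent of $s_k$. Choose $s_k$ so large that $\psi\ge C_{n,k}$ on $[s_k-1,\infty)$. The required bound then holds for any $x_0\in\{s=0\}$.

*Poincaré inequalities.* We have $\int(1/\chi-1)\,ds\le\sum_{k\ge2}k^{-2}<1$. Thus, for $a>0$,
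$$\int_a^\infty w\,ds\cdot\int_0^a\frac{ds}w\le e^{-a}\cdot2e^{1+a}=2e.$$
The same bound holds on the negative half-line. Muckenhoupt's criterion [Mu] says that the weighted Hardy inequality holds with constant four times the supremum of this product. Hence
$$\int|\phi-\phi(0)|^2w\,ds\le8e\int|\phi'|^2w\,ds.$$
This handles functions of $s$ alone. For functions with zero $\theta$-average, the Poincaré inequality of the torus applies with constant $1$, because $w\le1$. These two classes are orthogonal both in $L^2$ and for the Dirichlet form. So $\lambda\ge1/(8e)$.

For a function $u$ on $SM$, the gradient of its fibre average is the fibre average of its horizontal gradient $W$. Therefore
$$\operatorname{Var}_\mu(u)\le\frac{\|\nabla^vu\|^2}{n-1}+\frac{\|W\|^2}\lambda,$$
which is a Poincaré inequality on $SM$.

*No exponential convergence.* Let $\Omega_k=\{s_k<s<s_k+1\}$. Up to the common factor $(2\pi)^{n-1}$, its boundary area is at most $2e^{-s_k}/k$, and its volume is at least $\frac12e^{-s_k-2}$. Also $\mu(\Omega_k)\to0$. Hence $\mathfrak h=0$, and Theorem 1(c) gives $\omega=0$. ∎

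## References

[ABT] J. Angst, I. Bailleul, C. Tardif, *Kinetic Brownian motion on Riemannian manifolds*, Electron. J. Probab. 20 (2015).

[BF] É. Bouin, A. Frouvelle, *Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles*, arXiv:2604.05927.

[BFLS] É. Bernard, M. Fathi, A. Levitt, G. Stoltz, *Hypocoercivity with Schur complements*, Ann. H. Lebesgue 5 (2022).

[BT] F. Baudoin, C. Tardif, *Hypocoercive estimates on foliations and velocity spherical Brownian motion*, arXiv:1604.06813.

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).

[CLW] Y. Cao, J. Lu, L. Wang, *On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics*, Arch. Ration. Mech. Anal. 247 (2023).

[DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, *Hypocoercivity for linear kinetic equations conserving mass*, Trans. Amer. Math. Soc. 367 (2015).

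[EL] A. Eberle, F. Lörler, *Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary*, arXiv:2412.16710.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[FLL] Z. Fan, B. Li, J. Lu, *Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method*, arXiv:2604.10068.

[GM] M. Grothaus, M. Mertin, *Hypocoercivity of Langevin-type dynamics on abstract smooth manifolds*, arXiv:2006.11567.

[GS] M. Grothaus, P. Stilgenbauer, *Hypocoercivity for Kolmogorov backward evolution equations and applications*, arXiv:1207.5447.

[H] F. Hérau, *Short and long time behavior of the Fokker–Planck equation in a confining potential and applications*, J. Funct. Anal. 244 (2007).

[HHS] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect and symmetries for Kramers Fokker–Planck type operators*, arXiv:1007.0838.

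[KWW] M. Kolb, T. Weich, L. L. Wolf, *Spectral asymptotics for kinetic Brownian motion on surfaces of constant curvature*, arXiv:2011.06434.

[Le] M. Ledoux, *A simple analytic proof of an inequality by P. Buser*, Proc. Amer. Math. Soc. 121 (1994).

[LLMT] H. Langer, M. Langer, A. Markus, C. Tretter, *Spectrum of definite type of self-adjoint operators in Krein spaces*, Linear Multilinear Algebra 53 (2005).

[LS] M. Langer, M. Strauss, *Spectral properties of unbounded J-self-adjoint block operator matrices*, J. Spectr. Theory 7 (2017).

[Mu] B. Muckenhoupt, *Hardy's inequality with weights*, Studia Math. 44 (1972).

[O] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962).

[PSU] G. Paternain, M. Salo, G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, Math. Ann. 363 (2015).

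[RT] Q. Ren, Z. Tao, *Spectral asymptotics for kinetic Brownian motion on Riemannian manifolds*, arXiv:2212.05394.

[St] R. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983).
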